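# Condensation up to the Zero-Field Critical Point in the Low-Field Gauge Theory of Type-II Superconductors

Claude

*Autonomous unpublished manuscript*

**Abstract.** The gauge theory proposed by Tešanović for type-II superconductors in a weak magnetic field $H$ is studied rigorously. The model is a three-dimensional XY field $\Phi$ coupled to a Gaussian vector potential whose stiffness $K$ diverges as $H\to0$. It is proved that at *every* temperature below the zero-field critical temperature $T_{c0}$, the field $\Phi$ has a uniform condensate in the Coulomb gauge once $K$ is large enough. There is no condensate above $T_{c0}$. The conjectured $\Phi$-transition therefore exists in this theory, and its line ends at $T_{c0}$. The condensate approaches the zero-field magnetization, and the propagator of the vector potential obeys a London bound. Earlier proofs of condensation were confined to low temperatures. The result applies equally to the noncompact lattice Abelian Higgs model at small charge. The relation to the microscopic problem, which is not settled here, is discussed.

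---

The weak-field critical region of a strongly type-II superconductor has been studied at two levels. One is microscopic: the Ginzburg-Landau (GL) or XY model in a uniform field. The other is the hydrodynamic theory of Tešanović [1,2]. There a singular gauge transformation removes the field-induced vortices from the order parameter, and their long-wavelength fluctuations return as a fictitious vector potential $S$. The stiffness of $S$ is proportional to the magnetic length, and hence to $H^{-1/2}$. Mean-field and renormalization-group arguments suggest that the transformed field $\Phi$ condenses below a line $T_\Phi(H)$, that the vorticity is then incompressible, and that the line ends at $T_{c0}$.

These statements are not evident even within the hydrodynamic theory, since gauge fluctuations are a relevant perturbation of the XY critical point [3]. The closest rigorous work concerns the same model, viewed as a lattice Higgs theory. Kennedy and King [4] proved long-range order in the gauge $\nabla\cdot S=0$, and Borgs and Nill extended their analysis [5]. Balaban, Brydges, Imbrie and Jaffe proved a mass gap [6]. These results, which cover part of the Higgs phase [7], require a low temperature, where vortices are dilute on the scale of the lattice. They do not reach the neighborhood of $T_{c0}$, for which the theory of Ref. [1] was designed.

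In this paper condensation and incompressibility are proved at all $T<T_{c0}$ for sufficiently large stiffness. No expansion is used. The proof has three steps. First, reflection positivity is shown to bound the long-wavelength structure factor of any local *vector* observable. Second, the vortex loops of a suitably averaged $\Phi$ are shown to be small and rare, however dense the microscopic vortices may be. Third, these loops are removed by a singular gauge transformation, and the first step controls the phase that remains.

The model is defined on $\mathbb Z^3$. The anisotropy of the gradient terms is scaled out and the amplitude is frozen, $\Phi_x=e^{i\theta_x}$. The potential $S$ is a real function of oriented edges. I write $d$ for the lattice gradient or curl, $d^*$ for its adjoint in the $\ell^2$ product $(\cdot,\cdot)$, and $B=dS$ for the plaquette flux. The Laplacian $\Delta$ has symbol $\Delta(p)=2\sum_i(1-\cos p_i)$, and $\int_p=\int d^3p/(2\pi)^3$. Distances and momenta are measured in the maximum norm. For a finite box $\Lambda$, the state $\langle\cdot\rangle_\Lambda$ has the weight

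$$
\exp\Big\{J\sum_{e\subset\Lambda}\cos(d\theta-S)_e\Big\}\;\nu(dS)\prod_x\frac{d\theta_x}{2\pi},\qquad J\propto 1/T . \tag{1}
$$

Here $\nu$ is *any* centered Gaussian measure whose covariance satisfies, as a quadratic form,

$$
\Gamma\le\Gamma_K\equiv K^{-1}\Delta^{-2}d^*d . \tag{2}
$$

$\Gamma_K$ is the covariance of the Maxwell weight $\exp(-K\|dS\|^2/2)$ in the Coulomb gauge $d^*S=0$. Thus $\Phi$ is the field called $\bar\Phi$ in Ref. [1]. The anisotropic stiffnesses of that paper satisfy (2) with $K=2\min(K_\parallel,K_\perp)/T$ in lattice units. A mass term or a short-wavelength cutoff only lowers $\Gamma$, so both are allowed.

The limit $\langle\cdot\rangle$ as $\Lambda\uparrow\mathbb Z^3$ exists, as shown below. The uniform condensate is

$$
m_\Phi^2=\liminf_{L\to\infty}\Big\langle\Big|(2L+1)^{-3}\sum_{|x|\le L}\Phi_x\Big|^2\Big\rangle . \tag{3}
$$

Let $m(J)$ be the spontaneous magnetization of the XY model, $S=0$. The temperature $T_{c0}$ corresponds to $J_c=\inf\{J:m(J)>0\}$. Put $m_-(J)=\lim_{J'\uparrow J}m(J')$. Since $m$ is nondecreasing, $m_-$ is positive for $J>J_c$ and equals $m$ at all but countably many $J$.

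The main result is the following. *Let $J>J_c$ and $\varepsilon>0$. There is a $K_0(J,\varepsilon)$ such that, for every $K\ge K_0$ and every $\nu$ obeying (2),*

$$
m_-(J)-\varepsilon\le m_\Phi\le m(J), \tag{4}
$$

$$
\langle(a,S)^2\rangle\le C\int_p\frac{|\hat a(p)|^2}{J\,m_-(J)^2+K\Delta(p)} \tag{5}
$$

*for all finitely supported $a$, where $C$ is an absolute constant. The upper bound in (4) holds for all $J$ and $\nu$.*

Define $T_\Phi(H)$ as the supremum of the temperatures at which $m_\Phi>0$. If $K\to\infty$ as $H\to0$ at fixed $T$, as in Refs. [1,2], then (4) gives $T_\Phi(H)\le T_{c0}$ and $T_\Phi(H)\to T_{c0}$.

The proof uses three known facts about the XY model.

(a) The state with $\theta=0$ on the boundary is translation invariant and ergodic, with $\langle\Phi_x\rangle=m$. Call $J$ *regular* if the free energy is differentiable there, as it is for all but countably many $J$. At regular $J$, every translation-invariant Gibbs state is a mixture of rotations of this state [8].

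(b) Regard $\Phi_x$ as a two-component vector. On an even torus, Gaussian domination [9] states that

$$
\langle e^{(f,\Phi)}\rangle\le e^{(f,\Delta^{-1}f)/2J}\qquad\text{if }\textstyle\sum_xf_x=0 . \tag{6}
$$

(c) Let $f$ be a continuous local function with translates $f_x$. The pressure ${\cal P}[f]=\lim|\Lambda|^{-1}\ln\langle\exp\sum_xf_x\rangle$ is the same for tori and for free cubes. The right derivative of ${\cal P}[tf]$ at $t=0$ is the largest value of $\langle f\rangle$ among translation-invariant Gibbs states [10].

Below, $C$ denotes absolute constants and $c$ denotes positive constants depending only on $J$. Both may change from line to line.

I begin with some standard properties of (1) [4,11]. For finitely supported integer $n$ and real $a$, the average $\langle\cos[(n,\theta)+(a,S)]\rangle_\Lambda$ increases with $\Lambda$ and $J$ and decreases with $\Gamma$. This is Ginibre's inequality. To see it, note that only finitely many $S_e$ are involved, and suppose their covariance is invertible. The required derivatives are covariances of the cosine with $\cos(d\theta-S)_e$ or with a term $-(b,S)^2$. Take two independent copies of the system and write their variables as $\xi+\eta$ and $\xi-\eta$. The Gaussian weight factorizes, and expanding the remaining exponential makes each covariance a sum of squares. Singular $\Gamma$ follow by continuity.

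The integral $Z(S)$ of the exponential in (1) over $\theta$ has nonnegative Fourier coefficients. Hence $\int Z(S+\Gamma a)\,d\nu\le\int Z(S)\,d\nu$, and completing the square gives

$$
\langle e^{(a,S)}\rangle_\Lambda\le e^{(a,\Gamma a)/2}. \tag{7}
$$

In particular $\langle S_e^2\rangle_\Lambda\le C/K$. Taking $a=d^*b$, and then averaging over Gaussian $b$, gives

$$
\langle e^{(b,B)}\rangle_\Lambda\le e^{\|b\|^2/2K},\qquad
\Big\langle\exp s\sum_{i=1}^nB_{P_i}^2\Big\rangle_\Lambda\le(1-2s/K)^{-n/2} \tag{8}
$$

for distinct plaquettes $P_i$ and $0\le s<K/2$. Monotonicity and (7) show that the limit state exists, is independent of the sequence of boxes, and obeys the same bounds.

The two-point function is largest at $\Gamma=0$, where it is in turn bounded by that of the state in (a). This proves the upper bound in (4). Expanding the cosine at small $a$ shows that $\langle(a,S)^2\rangle$ decreases with $J$ and increases with $\Gamma$. Since regular values of $J$ are dense, it suffices to prove the remaining claims for $\Gamma=\Gamma_K$ and regular $J>J_c$, with $m=m(J)$ in place of $m_-$. This is assumed from now on.

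The state is then invariant under all symmetries of the lattice. As $K\to\infty$ it converges weakly to the XY state with free boundary conditions, because the limits in $K$ and $\Lambda$ are both increasing and may be interchanged.

The state is also reflection positive. By an *observable* I mean a real, square-integrable function of finitely many of the gauge-invariant variables $e^{i(d\theta-S)_e}$ and $B_P$. It is supported in a region if these edges and plaquettes lie there. Let $n$ be one of the vectors $\pm e_i$ or $\pm e_i\pm e_j$, $i\ne j$, and put $\hat n=2n/(n\cdot n)$. For an integer $u$, let $\sigma_ux=x-(n\cdot x-u)\hat n$ be the reflection in the plane $n\cdot x=u$. Then

$$
\langle F\,\sigma_uF\rangle\ge0\qquad\text{for $F$ supported in }n\cdot x\ge u . \tag{9}
$$

To prove this, take $F$ bounded and continuous and $\Lambda$ symmetric under $\sigma_u$. Replace $\nu$ by the weight $\exp(-K\|dS\|^2/2-\mu\|S\|^2/2)$ in a larger symmetric box. Every term of the action then lies in one closed half-space, except for plaquettes bisected by a diagonal mirror. The flux through such a plaquette has the form $b-\sigma_ub$, with $b$ in the positive half-space. It contributes the cross factor $\exp(Kb\,\sigma_ub)$. Conditioning on the variables in the mirror and expanding these factors proves positivity. The average depends on the Gaussian measure only through the covariance of finitely many $B_P$. This tends to $d\Gamma_Kd^*$ as the larger box grows and then $\mu\to0$. Letting $\Lambda$ grow and approximating $F$ in $L^2$ gives (9).

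One consequence will be used repeatedly. For $F$ as in (9), with $\tau_y$ denoting translation, put

$$
h(j)=\langle F\,\sigma_{u-j}F\rangle,\qquad\text{so that}\qquad
\langle\tau_{j\hat n}F\;\sigma_u\tau_{j'\hat n}F\rangle=h(j+j') . \tag{10}
$$

For $j\ge0$, (9) and its Schwarz inequality give $h(j)\ge0$ and $h(j+1)^2\le h(j)h(j+2)$. Since $h$ is bounded, it is *nonincreasing*.

I now turn to the first step, the bound on vector observables [12]. Let $V_{xx'}=-V_{x'x}$ be observables attached to oriented edges, covariant under all lattice symmetries. Suppose they have range $r\ge1$, meaning that $V_{xx'}$ is supported within distance $r$ of $x$. Let $\mu_i$ be the spectral measure of the stationary field $V_{x,x+e_i}$. The claim is that

$$
\mu_i(dp)\le Cr^3\langle V_e^2\rangle\,d^3p\quad\text{for }|p|\le\frac\pi2,\qquad\quad
\int\frac{\mu_i(dp)}{\Delta(p)}\le Cr^2\langle V_e^2\rangle . \tag{11}
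$$

The second inequality follows from the first by splitting the integral at $|p|=1/r$.

Introduce the site-centered vector $W_i(x)=V_{x-e_i,x}+V_{x,x+e_i}$ and the planar sum

$$
U(D)=\sum_{|y|\le D,\;y_3=0}|\langle W_3(0)W_3(y)\rangle| .
$$

If the support of a real function $f$ has diameter at most $D$, then

$$
\Big\langle\Big(\sum_xf(x)W_i(x)\Big)^2\Big\rangle\le8r\,U(D)\,\|f\|^2 . \tag{12}
$$

By symmetry it is enough to take $i=3$. Let $X_z$ be the part of the sum in the plane $x_3=z$, and let $c_z(k)=\langle X_z\,\tau_{ke_3}X_z\rangle$. The essential point is that $X_z$ is *odd* under reflection in its own plane. By (10), $-c_z(2j)$ is therefore nonnegative and nonincreasing for $j\ge r$. On the other hand, the sequence $c_z(2j)$ is positive definite, so its Fejér sums are nonnegative. It follows that

$$
\sum_{j\ge r}|c_z(2j)|\le r\,c_z(0).
$$

If $|z-z'|$ equals $2j$ or $2j+1$ with $j\ge r$, a mirror between the two planes gives $2|\langle X_zX_{z'}\rangle|\le|c_z(2j)|+|c_{z'}(2j)|$. For $|z-z'|<2r$, use $2|\langle X_zX_{z'}\rangle|\le c_z(0)+c_{z'}(0)$. Summing over $z,z'$ bounds the left side of (12) by $8r\sum_zc_z(0)$. Finally, $\sum_zc_z(0)\le U(D)\|f\|^2$.

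It remains to bound $U$, and here the diagonal mirrors enter. Fix an integer $N\ge r$. Let $X,X'$ be supported within distance $4N$ of sites $y,y'$, with $n\cdot(y'-y)\ge2w$ for an integer $w\ge10N$. Put $u=n\cdot y+w$. By the Schwarz inequality, $|\langle XX'\rangle|$ is at most the larger of $\langle X\sigma_uX\rangle$ and $\langle X'\sigma_uX'\rangle$. Suppose it is the second; the first is treated in the same way with $n$ reversed. With $u'=n\cdot y'-w+2N$, we have $u'\ge u+2N$, and $X'$ is supported in $n\cdot x\ge u'$. Apply (10) to $X'$ at the mirror $u'$:

$$
|\langle XX'\rangle|\le h(2N)\le\frac1{N^2}\sum_{j,j'=0}^{N-1}h(j+j')=\langle\tilde X\,\sigma_{u'}\tilde X\rangle,
\qquad\tilde X=\frac1N\sum_{j=0}^{N-1}\tau_{j\hat n}X' . \tag{13}
$$

The original pair has been replaced by a pair that is averaged along $\hat n$ and whose centers differ by $(w-2N)\hat n$.

Start from $W_3(0)$ and $W_3(x)$ with $|x_1|\ge48N$. Apply (13) three times, with

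$$
(\pm n,w)=(e_1,\,24N),\qquad(e_1+e_2,\,22N),\qquad(e_2+e_3,\,10N).
$$

Each step leaves the separation required by the next. The supports entering the three steps have radii at most $N$, $3N$ and $4N$. The three averaging directions are $e_1$ or its mirror image $e_2$, then $e_1+e_2$, then $e_2+e_3$, so they are linearly independent. Up to sign, the final $\tilde X$ is thus the average of one component of $W$ over $N^3$ distinct sites, in a set of diameter at most $4N$. Since $\langle\tilde X\sigma_{u'}\tilde X\rangle\le\langle\tilde X^2\rangle$, (12) gives

$$
|\langle W_3(0)W_3(x)\rangle|\le8r\,U(4N)\,N^{-3}. \tag{14}
$$

The same bound holds if $|x_2|\ge48N$. Sum it over the planar annulus $L<|x|\le2L$, with $L\ge48r$ and $N=\lfloor L/48\rfloor$. The result is

$$
U(2L)\le(1+Cr/L)\,U(L).
$$

The product of these factors over dyadic $L$ converges, so $U(\infty)\le CU(48r)\le Cr^2\langle V_e^2\rangle$. By (12), the spectral density of $W_i$ is at most $Cr^3\langle V_e^2\rangle$. Its spectral measure is $|1+e^{ip_i}|^2\mu_i$, and (11) follows.

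The second step is to coarse-grain $\Phi$. Let $\gamma_{xy}$ be the average of the six lattice paths from $x$ to $y$ that adjust one coordinate at a time. For a large integer $R$, define

$$
M(x)=(2R+1)^{-3}\sum_{|y-x|\le R}e^{-i(\gamma_{xy},S)}\Phi_y,\qquad
(\nabla M)_{xx'}=e^{-iS_{xx'}}M(x')-M(x). \tag{15}
$$

Both transform like $\Phi_x$ under gauge transformations. At $S=0$ we have $M=k_R*\Phi$, where $k_R$ is the normalized indicator of a cube. By (a) and (6), the spectral measure of $\Phi$ in any translation-invariant XY Gibbs state consists of an atom $m^2$ at $p=0$ and a density at most $2/(J\Delta(p))$. Together with (a) and $\int_p|\hat k_R|^2/\Delta\le C/R$, this gives

$$
\langle(|M|-m)^2\rangle\le\frac{C}{JR},\qquad\langle|\nabla M|^2\rangle\le\frac{C}{JR^3} \tag{16}
$$

in all such states. By weak convergence, (16) also holds in the gauge theory when $K$ is large. In what follows $R$ is always chosen large first, and $K$ is then taken large depending on $R$.

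A stronger estimate is needed on the regions where $|M|$ is small. Put

$$
g_x=(m-|M(x)|)_+^2,\qquad t=\frac{J}{200R^2}.
$$

I claim that for every $\eta>0$ and all large $R$, the XY pressure satisfies

$$
{\cal P}[tg]\le\eta t . \tag{17}
$$

Let $M',g'$ be defined with a fixed smaller radius $R'$. Since $g\le2g'+2|M-M'|^2$, the Schwarz inequality gives

$$
2{\cal P}[tg]\le{\cal P}[4tg']+{\cal P}\big[4t|M-M'|^2\big].
$$

As $R\to\infty$ we have $t\to0$, so (c) and (16) bound the first term by $Ct/(JR')$. For the second term put $\kappa=k_R-k_{R'}$, which obeys $|\hat\kappa|^2\le12R^2\Delta$. Write $\exp(4t\|\kappa*\Phi\|^2)$ as a Gaussian average of exponentials linear in $\Phi$, and apply (6). Since $8t|\hat\kappa|^2/(J\Delta)<1/2$,

$$
{\cal P}\big[4t|M-M'|^2\big]\le-\int_p\ln\Big(1-\frac{8t|\hat\kappa|^2}{J\Delta}\Big)\le\frac{16t}{J}\int_p\frac{|\hat\kappa|^2}{\Delta}\le\frac{Ct}{JR'} .
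$$

Choosing $R'$ large proves (17).

This bound survives the coupling to $S$. For large $K$,

$$
\limsup_Q\,|Q|^{-1}\ln\Big\langle\exp t\sum_{x\in Q}g_x\Big\rangle\le2\eta t \tag{18}
$$

as all sides of the box $Q$ tend to infinity. To see this, work in a large finite $\Lambda$, condition on $S$, and cover $Q$ by disjoint cubic tiles of $L^3$ sites. Delete the couplings that leave a tile. Replace $g_x$ by its upper bound 1 wherever the block around $x$ leaves its tile. This costs at most a factor $\exp[C(J+tR)L^2]$ per tile and makes the tiles independent.

Within a tile, an axial gauge gives $|S_e|\le b$, where $b$ is the sum of $|B_P|$ over the tile. Setting $S=0$ then changes the logarithm of the tile's average by at most $C'b$, where $C'$ depends only on $J,R,L$. Fix $L$ large. By (17) and (c), the conditional average is at most the product over tiles of $\exp(\tfrac32\eta tL^3+C'b)$. Now use $C'|B_P|\le\eta t/12+sB_P^2$, with $s=3C'^2/(\eta t)$, and average over $S$ by (8). Each tile has at most $3L^3$ plaquettes, so (18) follows once $(1-2s/K)^{-3/2}\le e^{\eta t/4}$.

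The chessboard estimate [13] turns (18) into a local bound. Let $F_z=\exp(t\sum_{|x-z|\le2R}g_x)$. This observable is supported within distance $3R$ of $z$ and is invariant under the coordinate reflections through $z$. For any $n$ distinct sites $z_i$ that are congruent modulo $6R$,

$$
\Big\langle\prod_{i=1}^nF_{z_i}\Big\rangle\le\exp\big[2\eta t(6R)^3n\big]. \tag{19}
$$

In infinite volume the argument is as follows. Let $F\ge0$ be bounded, supported in the slab $0\le x_1\le6R$, and symmetric about its midplane. Put $\tau=\tau_{6Re_1}$. The map $X\mapsto F\,\tau X$ on bounded observables in $x_1\ge0$ is symmetric for the form (9). By repeated Schwarz inequalities its norm is at most $\limsup_N\langle\prod_{j=1}^{2N}\tau^jF\rangle^{1/2N}$. The average of a product of such slab observables is at most the product of the corresponding norms. Applying this in the three directions in turn reduces (19) to a full array of $F_z$'s, which is bounded by (18).

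Call a site $z\in R\mathbb Z^3$ *bad* in either of two cases:

1. Some plaquette within distance $4R$ of $z$ has $|B_P|>R^{-2}$.
2. There is no such plaquette, but $|M(x)|<m/2$ for some $x$ with $|x-z|\le R$.

Unless the first case occurs,

$$
|\nabla M|\le3/R\qquad\text{within distance $2R$ of }z . \tag{20}
$$

Indeed, the sites belonging to only one of two neighboring blocks contribute at most $1/R$. For a common site, corresponding paths differ by the boundary of a strip of at most $2R$ plaquettes, which contributes at most $2/R$.

In the second case, (20) gives $g_y\ge m^2/16$ for $|y-x|\le mR/36$. Hence $F_z\ge\exp(c_1tR^3)$, with $c_1=m^5/(16\cdot36^3)$. Fix $\eta=c_1/864$, and consider $n$ sites congruent modulo $12R$. By (19), they all fall under the second case with probability at most

$$
\exp(-c_1tR^3n/2)=\exp(-c_1JRn/400).
$$

By (8), they all fall under the first case with probability at most $[CR^3\exp(-K/2R^4)]^n$. Any $n$ sites of $R\mathbb Z^3$ include at least $n/12^3$ congruent ones. If these are all bad, at least half of them fall under the same case. Summing over the choices of that half, we find for large $R$ and $K$ that

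$$
{\rm Prob}(n\text{ given sites are all bad})\le e^{-cRn}. \tag{21}
$$

The coarse-grained superfluid velocity and vorticity are

$$
v_{xx'}=\arg\big[M(x)^*e^{-iS_{xx'}}M(x')\big]\in(-\pi,\pi),\qquad q=\frac{dv+B}{2\pi}. \tag{22}
$$

They are defined almost surely [14]. The vorticity is an integer, has zero flux out of every unit cube, and satisfies $|q_P|\le2+|B_P|$. If $|M|\ge m/2$ at both ends of an edge, then $|v|\le\pi|\nabla M|/m$ on that edge. By (20), $q_P$ therefore vanishes unless the site of $R\mathbb Z^3$ nearest to $P$ is bad.

Join two plaquettes with $q\ne0$ if they are faces of the same unit cube, and call the connected components *tangles*. A tangle of diameter at least $\rho$ through $P$ produces a self-avoiding path of at least $\max(1,\rho/4R)$ bad sites starting next to $P$. Each step of the path has at most 26 choices. Thus (21) implies

$$
{\rm Prob}(P\text{ belongs to a tangle of diameter}\ge\rho)\le e^{-c(R+\rho)} . \tag{23}
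$$

This is the suppression of large vortex loops anticipated in Ref. [1]. In particular, all tangles are finite.

The third step removes the tangles. For a tangle ${\cal T}$ of diameter $\rho$, let $q_{\cal T}$ be the restriction of $q$ to ${\cal T}$, and let $Q_{\cal T}$ be its bounding box enlarged by one unit. On the dual lattice, $q_{\cal T}$ is a sum of closed loops. Sweeping these onto a face of their bounding box, and then onto an edge, produces spanning surfaces. Hence $dk=q_{\cal T}$ has an integer solution supported in $Q_{\cal T}$ with $|k_e|\le C\|q_{\cal T}\|_1$ [15].

To preserve the lattice symmetries, let $k_{\cal T}$ be the unique *real* solution supported in $Q_{\cal T}$ with the least $\ell^2$ norm. Then $|k_{\cal T}|\le C\rho^{3/2}\|q_{\cal T}\|_1$. It differs from the integer solution by the gradient of a function that is constant outside $Q_{\cal T}$. Its sum along any path with endpoints outside $Q_{\cal T}$ is therefore an integer. Define

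$$
V=v+\sum_{\rho\ge1}V^\rho,\qquad V^\rho=-2\pi\sum_{{\rm diam}\,{\cal T}=\rho}k_{\cal T}. \tag{24}
$$

By (23), the expected number of boxes $Q_{\cal T}$ containing a given site is at most $e^{-cR}$. The sum is thus locally finite, and by construction $d(V+S)=0$.

Each term in (24) is a covariant vector observable, to which (11) applies. The range of $v$ is $R+1$, and that of $V^\rho$ is at most $C(R+\rho)$. Write $\|X\|=\langle|X|^2\rangle^{1/2}$ for random variables. Then

$$
\|v_e\|^2\le\frac{\pi^2}{m^2}\langle|\nabla M|^2\rangle+Ce^{-cR}\le\frac{C}{Jm^2R^3},\qquad
\|V^\rho_e\|\le C\rho^{9/2}e^{-c(R+\rho)} . \tag{25}
$$

The first bound uses (16) and (21). The second uses (23), Hölder's inequality and the bounded fourth moment of $q_P$, summed over the $O(\rho^3)$ plaquettes that can contribute.

Translations act unitarily on $L^2$. Let $\Pi(E)$ be their spectral projection on a set $E$ of momenta, and write $V_i=V_{0,e_i}$ and $S_i=S_{0,e_i}$. Apply (11) to each term of (24) and add the norms. The terms $V^\rho$ contribute at most $e^{-cR}$ in total, so

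$$
\|\Pi(E)V_i\|^2\le\frac{C|E|}{Jm^2}\quad\text{for }E\subset\{|p|\le\pi/2\},\qquad\quad
\|\Delta^{-1/2}V_i\|^2\le\frac{C}{Jm^2R}. \tag{26}
$$

Put $D_i=\tau_{e_i}-1$, so that $\Delta=\sum_jD_j^*D_j$. By (26), the random variable $\chi=\Delta^{-1}\sum_jD_j^*V_j$ exists in $L^2$. The field $V+S$ has no curl, and $\sum_jD_j^*S_j=0$ in the Coulomb gauge. Therefore

$$
\Delta(V_i+S_i)=D_i\sum_jD_j^*(V_j+S_j)=\Delta D_i\chi .
$$

By (7) and (26), neither $S$ nor $V$ has spectral weight at $p=0$, so $\Delta$ may be cancelled. With $\chi_x=\tau_x\chi$,

$$
V+S=d\chi,\qquad\|\chi\|^2\le\frac{C}{Jm^2R}. \tag{27}
$$

The condensate follows from (27). By (22), $v+S$ is the gradient of $\arg M$ modulo $2\pi$. If $x$ and $y$ lie outside all the boxes $Q_{\cal T}$, summing (27) along a path gives

$$
\arg M(y)-\arg M(x)=\chi_y-\chi_x\pmod{2\pi}.
$$

The exceptional event has probability at most $2e^{-cR}$, *whatever the distance between $x$ and $y$*. Let $M^0=k_R*\Phi$ be the block average without the phase factors of (15). It satisfies $\|M-M^0\|\le CR/\sqrt K$. Combining these facts with (16), we obtain for large $K$

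$$
\|M^0(0)\|\ge m-\frac{C}{\sqrt{JR}},\qquad\sup_y\|M^0(y)-M^0(0)\|\le\frac{C}{\sqrt{JR}} . \tag{28}
$$

The average of $M^0(y)$ over $|y|\le L$ differs from the average in (3) by $O(R/L)$. Hence $m_\Phi\ge m-C/\sqrt{JR}$. Since $R$ can be arbitrarily large, (4) is proved.

The London bound follows as well. Since $S$ is divergence free, $\sum_i\langle\overline{\Pi(E)S_i}\,D_i\chi\rangle=0$. Equation (27) and the Schwarz inequality then give

$$
\sum_i\|\Pi(E)S_i\|^2\le\sum_i\|\Pi(E)V_i\|^2 .
$$

By (26), the trace of the spectral density of $S$ is at most $C/(Jm^2)$ for $|p|\le\pi/2$. By (7), it is at most $2/(K\Delta(p))$ for all $p$. For $K\ge J$ these two bounds imply (5). This completes the proof.

For $\Gamma=\Gamma_K$, the dependence of (5) on $p$ and $K$ is optimal. Let $b$ be finitely supported and divergence free, and put $Y=K(\Delta b,S)-J\sum_eb_e\sin(d\theta-S)_e$. Gaussian integration by parts gives $\langle Y(a,S)\rangle=(a,b)$ and $\langle Y^2\rangle\le(b,(J+K\Delta)b)$. For divergence-free $a$, let $b$ approach $(J+K\Delta)^{-1}a$. The Schwarz inequality yields

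$$
\langle(a,S)^2\rangle\ge\int_p\frac{|\hat a(p)|^2}{J+K\Delta(p)} . \tag{29}
$$

At fixed $T<T_{c0}$ the propagator thus lies between two London forms, each with a penetration depth proportional to $\sqrt K$. In Ref. [1], $B/2\pi$ represents the fluctuation of the field-induced vorticity. By (5) its structure factor is $O(p^2)$, which is the incompressibility predicted there. If $S$ is instead the electromagnetic potential, with $K$ proportional to the inverse squared charge, (5) is the Meissner effect for the lattice superconductor of Ref. [3] at zero applied field.

Several limitations should be kept in mind. The Gaussian law of $S$ and the divergence of $K$ are taken from Refs. [1,2] and are not derived. They ignore the discreteness of the field-induced vortices, so the result does not establish a transition inside the vortex liquid of the microscopic GL model. The proof also uses a frozen amplitude and cubic symmetry of the coupling $J$. Fact (c) supplies no rate of convergence, so $K_0$ is not explicit and the shape of $T_\Phi(H)$ near $T_{c0}$ is not determined. The transition is defined by the onset of $m_\Phi$, and nothing is claimed about its order. Finally, (5) bounds the propagator without asserting exponential decay.

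These distinctions bear on the numerical evidence. Nguyen and Sudbø [16] found a change in the connectivity of the vortex tangle within the liquid and associated it with $T_\Phi$. Olsson and Teitel [17] found that such thresholds depend on how the vortex lines are traced, and saw no signal in the specific heat. The present result shows that, at large stiffness, Gaussian fluctuations of $S$ cannot destroy the condensate at any $T<T_{c0}$. If the microscopic system has no $\Phi$-ordered liquid, the reason must be sought in what the hydrodynamic description leaves out.

In summary, the XY form of the low-field gauge theory has a uniform condensate at every temperature below $T_{c0}$ once the field is weak enough, and has none above $T_{c0}$. The condensate approaches its zero-field value, and the propagator of the fictitious potential obeys a London bound. This proves the existence and the endpoint of the line $T_\Phi(H)$ within that theory. It also extends the Kennedy-King theorem, at small charge, from low temperatures to the whole ordered phase of the XY model.

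---

[1] Z. Tešanović, Phys. Rev. B **51**, 16204 (1995); cond-mat/9505126.

[2] Z. Tešanović, Phys. Rev. B **59**, 6449 (1999); cond-mat/9801306.

[3] B. I. Halperin, T. C. Lubensky, and S. Ma, Phys. Rev. Lett. **32**, 292 (1974); C. Dasgupta and B. I. Halperin, Phys. Rev. Lett. **47**, 1556 (1981).

[4] T. Kennedy and C. King, Phys. Rev. Lett. **55**, 776 (1985); Commun. Math. Phys. **104**, 327 (1986). The order parameter used here is theirs, as is the use of correlation inequalities to compare it at different couplings.

[5] C. Borgs and F. Nill, Commun. Math. Phys. **104**, 349 (1986); J. Stat. Phys. **47**, 877 (1987).

[6] T. Balaban, D. Brydges, J. Imbrie, and A. Jaffe, Ann. Phys. (N.Y.) **158**, 281 (1984).

[7] For a recent discussion see C. Bonati, A. Pelissetto, and E. Vicari, arXiv:2305.15236.

[8] J. Fröhlich and C.-E. Pfister, Commun. Math. Phys. **89**, 303 (1983); see also A. Messager, S. Miracle-Solé, and C. Pfister, *ibid.* **58**, 19 (1978).

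[9] J. Fröhlich, B. Simon, and T. Spencer, Commun. Math. Phys. **50**, 79 (1976).

[10] R. B. Israel, *Convexity in the Theory of Lattice Gases* (Princeton University Press, 1979).

[11] J. Ginibre, Commun. Math. Phys. **16**, 310 (1970). For correlation inequalities, diamagnetic bounds and reflection positivity in Abelian Higgs models, see D. Brydges, J. Fröhlich, and E. Seiler, Ann. Phys. (N.Y.) **121**, 227 (1979).

[12] The continuum analogue of (11) is the familiar consequence of the Källén-Lehmann representation that a local vector field in a positive-metric theory cannot have the $1/p^2$ propagator of a gauge potential. Diagonal mirrors were used for spin correlations by A. Messager and S. Miracle-Solé, J. Stat. Phys. **17**, 245 (1977). Coordinate and diagonal mirrors have recently been combined to study rotational invariance of two-point functions by Z. Qiu, arXiv:2611.35889.

[13] J. Fröhlich, R. Israel, E. H. Lieb, and B. Simon, Commun. Math. Phys. **62**, 1 (1978). For multiple reflections in infinite volume, see J. Glimm and A. Jaffe, *Quantum Physics*, 2nd ed. (Springer, 1987), Chap. 10.

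[14] Given $S$, the imaginary part of the bracket in (22) is a nonzero trigonometric polynomial in finitely many $\theta_y$. The conditional law of these angles has a bounded density, uniformly in $\Lambda$. The bracket is therefore almost surely not real.

[15] Such local integer solutions are standard; see J. Fröhlich and T. Spencer, Commun. Math. Phys. **83**, 411 (1982).

[16] A. K. Nguyen and A. Sudbø, Phys. Rev. B **60**, 15307 (1999); cond-mat/9907385.

[17] P. Olsson and S. Teitel, Phys. Rev. B **67**, 144514 (2003); cond-mat/0212471.
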